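\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\setkomafont{disposition}{\normalcolor\bfseries}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Oc}{\mathcal{O}}
\DeclareMathOperator{\diverg}{div}
\newcommand{\topic}[1]{\medskip\noindent\textit{#1.}}

\begin{document}

\begin{center}
{\LARGE A Short Proof of the Convergence of the Scalar- and Vector-Valued
Allen-Cahn Equation to Mean Curvature Flow with $90^\circ$-Contact Angle\par}
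\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent\textbf{Abstract.}
We give a short proof of Moser's theorem on the sharp interface limit of the
Allen-Cahn equation with Neumann boundary condition. It covers every dimension
$N\geq2$, treats scalar and vector-valued potentials together, and yields the
same norms, rates and critical exponents. The main point is that the spectral
estimate needs no approximate eigenfunction. The boundary layer at the contact
set is absorbed by a trace inequality. What remains follows from the
nonnegativity of a single operator on $\R$, applied along the orbits of a vector
field. The approximate solution is obtained by repeating one linear correction
step.
\end{abstract}

\section{Introduction}\label{sec_intro}

Let $\Omega\subset\R^N$, $N\geq2$, be a bounded smooth domain with outer unit
normal $N_{\partial\Omega}$, and let $W:\R^m\to\R$, $m\geq1$, be smooth. This
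paper concerns the limit $\eps\to0$ in the Allen-Cahn problem (AC):
\begin{alignat}{2}
\partial_tu_\eps-\Delta u_\eps+\eps^{-2}\nabla W(u_\eps)&=0
 &\qquad&\text{in }\Omega\times(0,T_0),\tag{AC1}\label{AC1}\\
\partial_{N_{\partial\Omega}}u_\eps&=0
 &&\text{on }\partial\Omega\times(0,T_0),\tag{AC2}\label{AC2}\\
u_\eps|_{t=0}&=u_{0,\eps}&&\text{in }\Omega.\tag{AC3}\label{AC3}
\end{alignat}
Typical solutions stay near the wells of $W$ outside of layers of width $\eps$.
These layers are expected to move by mean curvature and to meet $\partial\Omega$
at a right angle, see Rubinstein, Sternberg, Keller \cite{RSK}.

\topic{The Potential}
One set of hypotheses will serve for all $m$.

\begin{Definition}\label{def_W}
We call $W$ \emph{admissible} with wells $u_-\neq u_+$ if the following holds.
\begin{enumerate}
\item $\nabla W(u_\pm)=0$ and $D^2W(u_\pm)$ is positive definite.
\item There is $R_0>0$ such that $u\cdot\nabla W(u)\geq0$ for $|u|\geq R_0$.
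\item There is a solution $\theta:\R\to\R^m$ of $\theta''=\nabla W(\theta)$ with
$\theta(\pm\infty)=u_\pm$ such that
\[
L:=-\partial_\rho^2+V(\rho),\qquad V:=D^2W(\theta),
\]
is nonnegative in $L^2(\R)^m$ and has a one-dimensional kernel.
\end{enumerate}
\end{Definition}

\begin{Remark}\label{rem_W}
All potentials considered in \cite{Moser} are admissible.
\begin{enumerate}
\item \textit{Scalar case.} Here $W=f$ satisfies 1.\ and 2.\ with $u_\pm=\pm1$,
and $f>f(1)=f(-1)$ on $(-1,1)$. Take $\theta$ with
$\theta'=\sqrt{2(f(\theta)-f(1))}>0$. Then $L\theta'=0$, hence
$\int\varphi L\varphi=\int\theta'^2|(\varphi/\theta')'|^2\geq0$ for
$\varphi\in C_0^\infty(\R)$. The Wronskian of two elements of the kernel is
constant and integrable, so it vanishes.
\item \textit{Vector-valued case.} In \cite[Definition 1.1]{Moser}, $W$ is a
symmetric double- or triple-well potential satisfying 1.\ and 2., and $\theta$ is
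an energy minimizing connection of the two chosen wells, cf.\ \cite{BGS,Kusche}.
Minimality gives $L\geq0$. The condition on the kernel is a hypothesis there as
well.
\end{enumerate}
\end{Remark}

\topic{Earlier Results on the Sharp Interface Limit}
For the scalar Neumann problem, convergence to weak solutions of mean curvature
flow is shown in \cite{KKR,MT,Kagaya}. Convergence to smooth solutions was proved
by Chen \cite{Chen92} with the comparison principle. For closed interfaces,
de Mottoni and Schatzman \cite{deMS} obtained error estimates of high order in
strong norms. Abels and Moser \cite{AM} extended such estimates to
$90^\circ$-contact for $N=2$, $m=1$, and Moser \cite{Moser} to all $N$ and to
systems. We know of no other proof of the latter theorem. The relative entropy
method of Fischer, Laux, Simon \cite{FLS} also applies to contact angles and to
systems, see \cite{HM,FM,Wang}. It gives rates such as $\eps^{1/2}$ or $\eps$ for
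the distance to the sharp interface limit, but not the estimates considered here.

\topic{The Method}
Like \cite{Moser}, we follow the plan of \cite{deMS}: construct an approximate
solution, bound the linearized operator from below, and apply Gronwall's
inequality. The simplifications are as follows.
\begin{enumerate}
\item \textit{Spectral estimate at the contact set.} The boundary layer adds a
term of size $\eps^{-1}$ to the linearized operator. In \cite{AM,Moser} it is
handled by a second asymptotic expansion, which yields an approximate
eigenfunction, and by an associated splitting of $H^1$. However, this term is
concentrated within distance $\eps$ of $\partial\Omega$. It therefore acts like a
bounded Robin coefficient, and tangential derivatives alone control it.
\item \textit{Spectral estimate across the interface.} We slice along the orbits
of a vector field $\xi$ that is tangent to $\partial\Omega$ and slows down away
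from the interface. Every orbit crossing the interface is a copy of $\R$, so
$L\geq0$ applies directly. No eigenvalue problems on long intervals occur.
\item \textit{Expansion.} We keep $(x,t)$ as slow variables and iterate one linear
step, whose lower order coefficients need not be evaluated. No global curvilinear
coordinates are constructed.
\item \textit{Nonlinear term.} One rescaled Gagliardo-Nirenberg inequality covers
all dimensions.
\end{enumerate}
Several ingredients come from earlier work. The field $\xi$ is of the type used in
\cite{FLS,HM}. Flows of transversal fields tangent to the boundary appear in
Pacard, Ritor\'e \cite{PR} and in Dey, Du, Parise, Sarnataro \cite{DDPS}, and the
latter also absorb a Robin term by a trace estimate. The reduction to one
dimension with the square root of a Jacobian is that of \cite{deMS,Chen94}.
Tangential trace and interpolation inequalities are used for error terms in
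\cite{AL,AM,Moser}, and gradient bounds weighted by the distance to the interface
in \cite{AFLM}. The ansatz combines the ambient slow variables of \cite{ABC}, the
height function of \cite{CHL}, and the boundary layer and half-plane problem of
\cite{ACF,AM}.

\begin{Remark}[\textbf{The Sharp Interface}]\label{rem_Gamma}
Set $Q:=\overline\Omega\times[0,T_0]$ and $Q_T:=\Omega\times(0,T)$. The following
is assumed, as it is in \cite{Moser}.
\begin{enumerate}
\item $\Gamma_t=X_0(\Sigma,t)\subset\overline\Omega$, $t\in[0,T_0]$, where $X_0$
is a smooth family of embeddings of a compact $(N-1)$-manifold $\Sigma$ with
boundary, which extends to a slightly larger manifold. Moreover
$\Gamma_t\cap\partial\Omega=\partial\Gamma_t$, this intersection is orthogonal,
and the normal velocity of $\Gamma_t$ is the sum of its principal curvatures.
\item The set $\Gamma:=\bigcup_t\Gamma_t\times\{t\}$ separates $Q\setminus\Gamma$
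into its two sides $Q^\pm$, and the unit normal $n$ of $\Gamma_t$ points into
$Q^+$. We write $\partial\Gamma:=\bigcup_t\partial\Gamma_t\times\{t\}$. We fix
$d\in C^\infty(Q)$ with $\pm d>0$ on $Q^\pm$ which near $\Gamma$ is the signed
distance to the extended hypersurfaces.
\item $\Gamma(\delta)$ is a neighbourhood of $\Gamma$ in $Q$. On its closure a
smooth function $r$ and a smooth vector field $\nu$ are given, with
$\nabla r=\nu=n$ on $\Gamma$. We set $\partial_n:=\nu\cdot\nabla$ and
$\nabla_\tau:=\nabla-(\nabla r)\partial_n$. The operators of \cite{Moser} are of
this form, with $\nu=\partial_rX$ for the coordinates $X$ used there. They enter
only the statement of the result.
\end{enumerate}
\end{Remark}

\topic{Structure of the Paper}
The theorem is stated in Section \ref{sec_result}. Sections \ref{sec_not} and
\ref{sec_geo} contain the notation, the field $\xi$ and three functional
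inequalities. Section \ref{sec_model} solves the linear problems needed for the
expansion in Section \ref{sec_asym}. Section \ref{sec_SE} proves the spectral
estimate and Section \ref{sec_DC} concludes. No result of \cite{Moser} is used.

\subsection{Result in the Scalar and Vector-Valued Case}\label{sec_result}

\begin{Theorem}[\textbf{Convergence to Mean Curvature Flow with
$90^\circ$-Contact Angle}]\label{th_main}
Let $W$ be admissible, let $\Gamma$ be as in Remark \ref{rem_Gamma}, and let
$M\in\N$ with $M\geq k:=\max\{2,\frac N2\}$. There are smooth functions
$u^A_\eps:Q\to\R^m$, $\eps\in(0,1]$, with $u^A_\eps\to u_\pm$ uniformly on compact
subsets of $Q^\pm$ and with the following property.

For all $K,R>0$ there are $\eps_1,C,\tilde R>0$ and $T_1\in(0,T_0]$ such that, if
$\eps\leq\eps_1$ and $u_\eps\in C^2(Q)^m$ solves \textup{(AC)} with
$|u_{0,\eps}|\leq K$, then $z:=u_\eps-u^A_\eps$ and
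\begin{align*}
E(T):={}&\sup_{t\in[0,T]}\|z(t)\|_{L^2(\Omega)}
+\|\nabla z\|_{L^2(Q_T\setminus\Gamma(\delta))}\\
&+\|\nabla_\tau z\|_{L^2(Q_T\cap\Gamma(\delta))}
+\eps\|\partial_nz\|_{L^2(Q_T\cap\Gamma(\delta))}
\end{align*}
satisfy:
\begin{enumerate}
\item If $M>k$ and $\|z(0)\|_{L^2(\Omega)}\leq R\eps^{M+\frac12}$, then
$E(T_0)\leq C\eps^{M+\frac12}$.
\item If $\|z(0)\|_{L^2(\Omega)}\leq\tilde R\eps^{k+\frac12}$, then
$E(T_0)\leq C\eps^{k+\frac12}$.
\item If $N\in\{2,3\}$, $M=2$ and $\|z(0)\|_{L^2(\Omega)}\leq R\eps^{M+\frac12}$,
then $E(T_1)\leq C\eps^{M+\frac12}$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
\begin{enumerate}
\item By Remark \ref{rem_W} this contains Theorems 1.4 and 1.6 of \cite{Moser}.
As in the proofs given there, $\tilde R$ depends on $K$, and $T_1$ on $K$ and $R$.
We need no symmetry of $W$, and in 2.\ we do not need $k\in\N$ or $M\geq k+1$.
\item Our $u^A_\eps$ equals $\theta(d/\eps)+\Oc(\eps)$ uniformly on $Q$, with
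$\theta$ normalized by \eqref{eq_center}. It satisfies \eqref{AC2} exactly, so
$u^A_\eps|_{t=0}$ is itself a permitted initial value. We expand three orders
further than \cite{Moser}, so that a uniform bound for the remainder suffices.
\end{enumerate}
\end{Remark}

\section{Notation and Function Spaces}\label{sec_not}

Constants $c,C>0$ may change from line to line and never depend on $\eps$ or $t$.
We write $\|\cdot\|$ for the $L^2$-norm over the spatial domain of a function,
$\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\R)^m$, and
$\partial_Z:=Z\cdot\nabla$ for a vector field $Z$. Derivatives act componentwise.

Let $\R^2_+:=\{(\rho,H):\rho\in\R,\ H\geq0\}$. The Schwartz spaces $\Sc(\R)$ and
$\Sc(\R^2_+)$ consist of the smooth $\R^m$-valued functions which, together with
all derivatives, decay faster than every power. We call the elements of
\[
\Ac:=C^\infty(Q\times[0,1];\Sc(\R)),\qquad
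\Bc:=C^\infty(Q\times[0,1];\Sc(\R^2_+))
\]
\emph{symbols} and write them as $F(\rho,x,t,\eps)$ and $G(\rho,H,x,t,\eps)$. Note
that symbols are smooth up to $\eps=0$. Each class is stable under differentiation,
and under multiplication by polynomials in its variables and by smooth functions
of these variables that are bounded with all derivatives.

\section{Distance Functions and the Vector Field $\xi$}\label{sec_geo}

\subsection{Adapted Charts}\label{sec_charts}

Fix $b\in C^\infty(\overline\Omega)$ which is positive in $\Omega$ and equals
$\operatorname{dist}(\cdot,\partial\Omega)$ near $\partial\Omega$, and set
$\partial_b:=\nabla b\cdot\nabla$. On $\partial\Gamma$ the vectors $\nabla d$ and
$\nabla b$ are orthonormal. Hence $Q$ is covered by finitely many charts
$(x,t)\mapsto(y(x,t),t)$, with $y$ in $\R^N$ or in $\{y_N\geq0\}$, such that in
each chart
\[
\big(y_1=d\ \text{ or }\ |d|\geq c\big)\qquad\text{and}\qquad
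\big(y_N=b\ \text{ or }\ b\geq c\big).
\]
Using these charts and a partition of unity, smooth functions on $\Gamma$ or
$\partial\Gamma$ extend smoothly to $Q$. Moreover, Taylor's formula with integral
remainder shows for smooth $f$ on $Q$ that
\begin{equation}\label{eq_div}
f|_\Gamma=0\ \Rightarrow\ f=d\,f_1,\qquad\quad
f|_{\partial\Gamma}=0\ \Rightarrow\ f=d\,f_1+b\,f_2
\end{equation}
with smooth $f_1,f_2$. Both facts also hold for functions with values in a Schwartz
space. By \eqref{eq_div}, the law of motion and the angle condition give
$\lambda,\kappa\in C^\infty(Q)$ with
\begin{equation}\label{eq_MCF}
\partial_td-\Delta d=\lambda d\quad\text{in }Q,\qquad\quad
\nabla b\cdot\nabla d=\kappa d\quad\text{on }\partial\Omega\times[0,T_0].
\end{equation}

\subsection{The Vector Field and Associated Norms}

The field $\xi_0:=\nabla d-\kappa d\,\nabla b$ is tangent to $\partial\Omega$ by
\eqref{eq_MCF}. Choose $\delta_0>0$ such that $|\nabla d|=1$ and
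$\xi_0\cdot\nabla d>0$ on $\{|d|\leq\delta_0\}$. Define the smooth field
\[
\xi:=\exp\Big(-\frac{d^2}{\delta_0^2-d^2}\Big)\frac{\xi_0}{|\xi_0|}
\quad\text{where }|d|<\delta_0,\qquad\xi:=0\quad\text{elsewhere}.
\]
It is tangent to $\partial\Omega$, we have $0<\partial_\xi d\leq1$ where
$|d|<\delta_0$, and on $Q$
\begin{equation}\label{eq_xi}
|\xi|^2\leq1-cd^2,\qquad|\xi-\nabla d|\leq C|d|,\qquad
|\partial_\xi d-1|\leq Cd^2.
\end{equation}
The last bound follows from $2\partial_\xi d=|\xi|^2+|\nabla d|^2-|\xi-\nabla d|^2$.
For fixed $t$ and $\psi\in H^1(\Omega)^m$ let
\[
\|\psi\|_\tau^2:=\|\psi\|^2+\|\nabla\psi\|^2-\|\partial_\xi\psi\|^2,\qquad
\|\psi\|_\eps^2:=\|\psi\|_\tau^2+\eps^2\|\nabla\psi\|^2 .
\]

\begin{Lemma}\label{lem_ineq}
Let $p:=2+\frac2k\leq3$ and $q:=\frac Nk\leq2$. For $\eps\in(0,1]$, $t\in[0,T_0]$
and $\psi\in H^1(\Omega)^m$:
\begin{enumerate}
\item $\|\partial_Z\psi\|\leq C_Z\|\psi\|_\tau$ for every bounded measurable field
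$Z$ on $Q$ with $|Z\cdot\nabla d|\leq C|d|$.
\item $\displaystyle\frac1\eps\int_\Omega\frac{|\psi|^2}{(1+b/\eps)^2}\,dx
\leq C\|\psi\|\,\|\psi\|_\tau$.
\item $\displaystyle\int_\Omega|\psi|^p\,dx
\leq C\eps^{-1/k}\|\psi\|^{p-q}\|\psi\|_\eps^q$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume that $\psi$ is scalar.

\textit{Ad 1.} By \eqref{eq_xi}, the function
\[
|\nabla\psi|^2-|\partial_\xi\psi|^2
=|\nabla\psi-\xi\,\partial_\xi\psi|^2+(1-|\xi|^2)|\partial_\xi\psi|^2
\]
dominates both $|\nabla\psi-\xi\,\partial_\xi\psi|^2$ and $cd^2|\nabla\psi|^2$.
Now write
$\partial_Z\psi=Z\cdot(\nabla\psi-\xi\,\partial_\xi\psi)+(Z\cdot\xi)\partial_\xi\psi$
and use $|Z\cdot\xi|\leq C|d|$.

\textit{Ad 2.} Take a partition of unity subordinate to the adapted charts, and let
$\varphi(y)$ be one of the localized pieces of $\psi$. Part 1.\ applies to the
coordinate fields $\partial_{y_2},\dots,\partial_{y_N}$, so
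\begin{equation}\label{eq_chart}
\|\varphi\|\leq C\|\psi\|,\qquad
\sum_{i\geq2}\|\partial_{y_i}\varphi\|\leq C\|\psi\|_\tau,\qquad
\eps\|\partial_{y_1}\varphi\|\leq C\|\psi\|_\eps.
\end{equation}
In a chart with $b\geq c$, the weight $\eps^{-1}(1+b/\eps)^{-2}$ is bounded. In a
chart with $y_N=b$, its integral over $y_N>0$ equals $1$, and
\[
\sup_{y_N\geq0}\int_{\R^{N-1}}|\varphi(y',y_N)|^2\,dy'
\leq2\|\varphi\|\,\|\partial_{y_N}\varphi\|\leq C\|\psi\|\,\|\psi\|_\tau .
\]

\textit{Ad 3.} Since $q=N(\frac p2-1)<p$, the Gagliardo-Nirenberg inequality
\cite{Nirenberg} gives
$\int|\tilde\varphi|^p\leq C\|\tilde\varphi\|^{p-q}\|\nabla\tilde\varphi\|^q$ on
$\R^N$, and by reflection on a half-space. Apply it to
$\tilde\varphi(y):=\varphi(\eps y_1,y_2,\dots,y_N)$ and use \eqref{eq_chart}. The
change of variables produces the factor $\eps^{1-p/2}=\eps^{-1/k}$.
\end{proof}

\section{Model Problems}\label{sec_model}

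\subsection{The Profile}

By Definition \ref{def_W},~1., the function $\eta=|\theta-u_\pm|^2$ satisfies
$\eta''\geq2(\theta-u_\pm)\cdot\nabla W(\theta)\geq c\eta$ near $\pm\infty$. So it
decays exponentially by the maximum principle. By the equation and interpolation,
all derivatives of $\theta$ decay exponentially too. Hence $\theta'\in\Sc(\R)$ spans
$\ker L$. We translate $\theta$ so that
\begin{equation}\label{eq_center}
\int_\R\rho\,|\theta'(\rho)|^2\,d\rho=0,
\end{equation}
and we set $\pi(F):=\langle F,\theta'\rangle/\|\theta'\|^2$. Since
$V\to D^2W(u_\pm)>0$ at $\pm\infty$, the essential spectrum of $L$ has a positive
lower bound. Thus $0$ is an isolated simple eigenvalue. As $L\geq0$ and $V$ is
bounded, it follows that
\begin{equation}\label{eq_gap}
\int_\R|\varphi'|^2+V\varphi\cdot\varphi\,d\rho\geq c\|\varphi\|_{H^1}^2
\qquad\text{for }\varphi\in H^1(\R)^m\text{ with }\pi(\varphi)=0.
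\end{equation}

\subsection{Elliptic Problems on $\R$ and $\R^2_+$}

\begin{Lemma}\label{lem_ell}
\begin{enumerate}
\item If $F\in\Sc(\R)$ and $\pi(F)=0$, then $Lv=F$ has a solution $v\in\Sc(\R)$.
\item If $G\in\Sc(\R^2_+)$, $g\in\Sc(\R)$ and
$\int_0^\infty\pi(G(\cdot,H))\,dH=\pi(g)$, then
\[
(L-\partial_H^2)w=G\quad\text{in }\R^2_+,\qquad\partial_Hw|_{H=0}=g
\]
has a solution $w\in\Sc(\R^2_+)$.
\end{enumerate}
The solutions are given by continuous linear operators. In particular, smooth
dependence on parameters is preserved.
\end{Lemma}

\begin{proof}
\textit{Ad 2.} Subtracting $He^{-H}g(\rho)$ from $w$ preserves the compatibility
condition and reduces the problem to $g=0$. Then $\gamma(H):=\pi(G(\cdot,H))$ has
integral zero, and $-\theta'(\rho)\int_H^\infty(s-H)\gamma(s)\,ds$ is a Schwartz
solution for the data $(\gamma\theta',0)$. So we may also assume $\gamma=0$.

By \eqref{eq_gap}, the form
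$\mathfrak a(w,\varphi):=\int_{\R^2_+}\nabla w:\nabla\varphi+Vw\cdot\varphi$ is
coercive on
\[
Y:=\{\varphi\in H^1(\R^2_+)^m:\pi(\varphi(\cdot,H))=0\text{ for a.e.\ }H\}.
\]
The Lax-Milgram theorem gives $w\in Y$ with $\|w\|_{H^1}\leq C\|G\|$ and
$\mathfrak a(w,\varphi)=\int G\cdot\varphi$ for all $\varphi\in Y$. For
$\varphi=\chi(H)\theta'(\rho)$ both sides vanish. Hence the identity holds for all
$\varphi\in H^1(\R^2_+)^m$, and $w$ is a weak solution.

For the decay we use Agmon's argument \cite{Agmon}. Testing with $\omega^2w$, where
$\omega$ is bounded and Lipschitz, gives
\[
\mathfrak a(\omega w,\omega w)=\int_{\R^2_+}\omega^2G\cdot w+|\nabla\omega|^2|w|^2 .
\]
Let $l,i\in\N$ and $\omega=(\mu+\min\{H,i\})^l$ or
$\omega=(\mu+\min\{|\rho|,i\})^l$, so that $|\nabla\omega|\leq l\omega/\mu$. In the
first case $\omega w\in Y$, and the left side is at least $c\|\omega w\|^2$. In the
second case it is at least $c\|\omega w\|^2-C_{l,\mu}\|w\|^2$, because $V\geq c$ for
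large $|\rho|$. Choose $\mu=\mu(l)$ so large that the term with $\nabla\omega$ is
absorbed, and let $i\to\infty$. This gives
\[
\|(1+|\rho|+H)^lw\|\leq C_l\|(1+|\rho|+H)^lG\|\qquad\text{for all }l.
\]
All derivatives of $V$ are bounded. So the local $H^j$-estimates for the Neumann
problem hold uniformly on unit balls intersected with $\R^2_+$. They bound every
Schwartz seminorm of $w$ by finitely many seminorms of $G$.

\textit{Ad 1.} Repeat the last two paragraphs without the variable $H$.
\end{proof}

\subsection{A Parabolic Problem on $\Gamma$}

We use the following classical fact. Consider a linear, uniformly parabolic, scalar
equation of second order on $\Sigma\times[t_0,T_0]$ with a Robin condition for the
conormal derivative. If coefficients and data are smooth and the data vanish near
$t=t_0$, then there is a smooth solution with initial value $0$. See
\cite[Theorem IV.5.3]{LSU}. For solvability on manifolds see
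\cite[Theorem 3.1]{Amann}; smoothness is a local matter.

\begin{Lemma}\label{lem_par}
Let $\alpha,f_1\in C^\infty(\Gamma)$ and $\beta,f_2\in C^\infty(\partial\Gamma)$.
Then there is $a\in C^\infty(Q)$ with $\nabla d\cdot\nabla a=0$ near $\Gamma$ and
\[
\partial_ta-\Delta a+\alpha a=f_1\quad\text{on }\Gamma,\qquad
\partial_ba+\beta a=f_2\quad\text{on }\partial\Gamma.
\]
\end{Lemma}

\begin{proof}
Every smooth function on $\Gamma$ has an extension $a$ with
$\nabla d\cdot\nabla a=0$ near $\Gamma$: extend it to the larger hypersurfaces,
compose with the nearest point projection, and cut off. For such $a$ we have
$\Delta a=\Delta_{\Gamma_t}a$ and
$\frac{d}{dt}a(X_0,t)=\partial_ta+\partial_tX_0\cdot\nabla_{\Gamma_t}a$ on $\Gamma$,
and $\partial_ba$ is the inner conormal derivative on $\partial\Gamma$. Pulled back
to $\Sigma$, the problem is therefore of the above type. No initial value is
prescribed. So, as in \cite{AM}, we extend coefficients and data to
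$[t_0,T_0]$ for some $t_0<0$ close to $0$, with data vanishing near $t_0$, and
restrict the solution to $[0,T_0]$.
\end{proof}

\section{Asymptotic Expansion}\label{sec_asym}

Let $\Rc(u):=\partial_tu-\Delta u+\eps^{-2}\nabla W(u)$. In this section we prove:

\begin{Theorem}[\textbf{Approximate Solution}]\label{th_approx}
For every $M\in\N$ there are smooth $u^A_\eps:Q\to\R^m$ and $h_\eps:Q\to\R$,
$\eps\in(0,1]$, such that $u^A_\eps$ satisfies \eqref{AC2},
$|\Rc(u^A_\eps)|\leq C\eps^{M+1}$ on $Q$, and
\begin{equation}\label{eq_structure}
\Big|u^A_\eps-\theta\Big(\frac d\eps+h_\eps\Big)\Big|
\leq C\eps^2+\frac{C\eps}{(1+b/\eps)^2},\qquad
|h_\eps|+|\nabla h_\eps|\leq C\eps .
\end{equation}
\end{Theorem}

\subsection{The Ansatz}

For a symbol $U$ let $[U]$ be the function on $Q$ obtained by inserting
$\rho=d/\eps$ and $H=b/\eps$. Suppose that $G\in\Bc$ vanishes for $\eps=0$,
$(x,t)\in\partial\Gamma$. By \eqref{eq_div} and Taylor's formula in $\eps$ we have
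$G=\eps U_0+d\,U_1+b\,U_2$ with $U_i\in\Bc$, and hence
\begin{equation}\label{eq_gain}
[G]=\eps\,[U_0+\rho U_1+HU_2].
\end{equation}
In the same way, let $F\in\Ac$. If $F|_{\eps=0}$ vanishes on $\Gamma$, then
$[F]=\eps[U]$ for some $U\in\Ac$. If it vanishes on $\partial\Gamma$, then such an
identity holds on $\partial\Omega\times[0,T_0]$, where $b=0$.

We make the ansatz
\begin{equation}\label{eq_ansatz}
u=\theta\Big(\frac d\eps+h\Big)+\eps^2[v]+\eps[w],\qquad v\in\Ac,\quad w\in\Bc.
\end{equation}
Here $h=\sum_{i\geq1}\eps^ia_i$ is a finite sum with $a_i\in C^\infty(Q)$ and
$\nabla d\cdot\nabla a_i=0$ near $\Gamma$. The words ``near $\Gamma$'' always refer
to a neighbourhood independent of $\eps$.

Near $\Gamma$ we have $|\nabla d|=1$, and the chain rule gives
$\eps^2(\partial_t-\Delta)[U]=[\Kc U]$ with
\begin{align*}
\Kc:={}&-\partial_\rho^2-2(\nabla d\cdot\nabla b)\partial_\rho\partial_H
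-|\nabla b|^2\partial_H^2\\
&+\eps\big((\lambda d-2\nabla d\cdot\nabla)\partial_\rho
-(\Delta b+2\partial_b)\partial_H\big)+\eps^2(\partial_t-\Delta).
\end{align*}
On symbols, derivatives in $(x,t)$ are taken at fixed $(\rho,H)$. Using
$\theta''=\nabla W(\theta)$ and \eqref{eq_MCF} with $d=\eps\rho$, we obtain the exact
identities
\[
\Rc(u)=[F]+\eps^{-1}[G]\quad\text{near }\Gamma,\qquad
\partial_bu=[g]\quad\text{on }\partial\Omega\times[0,T_0],
\]
where $F,g\in\Ac$ and $G\in\Bc$ are given by
\begin{align*}
F&:=(\partial_th-\Delta h+\lambda\rho)\,\theta'(\rho+h)
 -|\nabla h|^2\theta''(\rho+h)
 +\Kc v+\int_0^1D^2W\big(\theta(\rho+h)+s\eps^2v\big)v\,ds,\\
G&:=\Kc w+\int_0^1D^2W\big(\theta(\rho+h)+\eps^2v+s\eps w\big)w\,ds,\\
g&:=(\partial_bh+\kappa\rho)\,\theta'(\rho+h)
 +\big(\partial_Hw+\eps(\kappa\rho\,\partial_\rho+\partial_b)(\eps v+w)\big)\big|_{H=0}.
\end{align*}
For $\eps=0$ we have $\Kc v=-\partial_\rho^2v$, and
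$\Kc w=-\partial_\rho^2w-\partial_H^2w$ on $\partial\Gamma$.

\subsection{The Induction}

\begin{Lemma}\label{lem_ind}
For every $j\geq1$ there are $u$ of the form \eqref{eq_ansatz} and symbols
$F_j,g_j\in\Ac$, $G_j\in\Bc$ such that
\[
\Rc(u)=\eps^j\big([F_j]+\eps^{-1}[G_j]\big)\quad\text{near }\Gamma,\qquad
\partial_bu=\eps^j[g_j]\quad\text{on }\partial\Omega\times[0,T_0].
\]
\end{Lemma}

\begin{proof}
\textit{The case $j=1$.} By \eqref{eq_center} we have $\pi(\rho\theta')=0$. So
Lemma \ref{lem_ell} provides Schwartz solutions of
\[
Lv_*=\rho\theta',\qquad(L-\partial_H^2)w_*=0,\quad
\partial_Hw_*|_{H=0}=\rho\theta'.
\]
Take $h=0$, $v=-\lambda v_*$ and $w=-\kappa w_*$. For $\eps=0$ the symbols $F$ and
$g$ then vanish, and $G$ vanishes on $\partial\Gamma$. The claim follows from
\eqref{eq_gain} and its two variants.

\textit{From $j$ to $j+1$.} We replace $(h,v,w)$ by
$(h,v,w)+\zeta(a,\tilde v,\tilde w)$, with $a,\tilde v,\tilde w$ independent of
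$\eps$ and $\nabla d\cdot\nabla a=0$ near $\Gamma$. The symbols $F,G,g$ depend
smoothly on the parameter $\zeta$. For $\zeta=\eps^j$ they therefore change by
$\eps^j(\dot F,\dot G,\dot g)$, where $\dot F,\dot G,\dot g$ are symbols whose values
at $\eps=0$ are the $\zeta$-derivatives at $\zeta=\eps=0$. Since $h|_{\eps=0}=0$,
these values are
\begin{alignat*}{2}
\dot F&=L\tilde v+(\partial_ta-\Delta a)\theta'+aF_*&\qquad&\text{on }\Gamma,\\
\dot G&=(L-\partial_H^2)\tilde w+aG_*&&\text{on }\partial\Gamma,\\
\dot g&=\partial_H\tilde w|_{H=0}+(\partial_ba)\theta'+ag_*&&\text{on }\partial\Gamma,
\end{alignat*}
with the known symbols $F_*:=\lambda\rho\theta''+V'v|_{\eps=0}$,
$G_*:=V'w|_{\eps=0}$ and $g_*:=\kappa\rho\theta''$. By \eqref{eq_gain} and its
variants it suffices to achieve, for $\eps=0$,
\[
\dot F=-F_j\quad\text{on }\Gamma,\qquad
\dot G=-G_j,\quad\dot g=-g_j\quad\text{on }\partial\Gamma .
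\]
At each point $(x,t)$ these are the problems of Lemma \ref{lem_ell} for $\tilde v$
and $\tilde w$. Their solvability conditions are
\begin{alignat*}{2}
\partial_ta-\Delta a+\pi(F_*)\,a&=-\pi(F_j)&\qquad&\text{on }\Gamma,\\
\partial_ba+\Big(\pi(g_*)-\int_0^\infty\pi(G_*)\,dH\Big)a
&=\int_0^\infty\pi(G_j)\,dH-\pi(g_j)&&\text{on }\partial\Gamma.
\end{alignat*}
Lemma \ref{lem_par} provides such an $a$. Lemma \ref{lem_ell} then yields smooth
families $\tilde v$ on $\Gamma$ and $\tilde w$ on $\partial\Gamma$, which we extend
smoothly to $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_approx}]
Take $u$ from Lemma \ref{lem_ind} with $j=M+3$, and set
\[
u^A_\eps:=u-\eps^jb\,[g_j],\qquad h_\eps:=h .
\]
Then $\partial_bu^A_\eps=0$ on $\partial\Omega$, and \eqref{eq_structure} follows
from \eqref{eq_ansatz}. Near $\Gamma$ we have $\Rc(u)=\Oc(\eps^{j-1})$. Elsewhere
$|d|\geq c$, so $u-u_\pm$ and its derivatives, and hence $\Rc(u)$, are
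$\Oc(\eps^l)$ for every $l$. Finally, the subtracted term changes $\Rc(u)$ by
$\Oc(\eps^{j-2})=\Oc(\eps^{M+1})$.
\end{proof}

\section{Spectral Estimate}\label{sec_SE}

The only property of $u^A_\eps$ used in this section is \eqref{eq_structure}.

\begin{Theorem}[\textbf{Spectral Estimate}]\label{th_SE}
There are $\eps_0,C>0$ such that for all $\eps\in(0,\eps_0]$, $t\in[0,T_0]$ and
$\psi\in H^1(\Omega)^m$
\[
B(\psi):=\int_\Omega|\nabla\psi|^2
+\eps^{-2}D^2W(u^A_\eps(\cdot,t))\psi\cdot\psi\,dx
\geq\tfrac13\|\psi\|_\eps^2-C\|\psi\|^2 .
\]
\end{Theorem}

We first leave out the boundary layer and use only the derivative along $\xi$. We fix
$t$, drop it from the notation, and set $\rho_\eps:=d/\eps+h_\eps$.

\begin{Lemma}\label{lem_orbit}
For small $\eps$ and all $\psi\in H^1(\Omega)^m$ we have
\[
\int_\Omega|\partial_\xi\psi|^2+\eps^{-2}V(\rho_\eps)\psi\cdot\psi\,dx
\geq-C\|\psi\|^2 .
\]
\end{Lemma}

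\begin{proof}
By density let $\psi$ be smooth. Outside of
$U:=\{x\in\overline\Omega:|d|<\delta_0\}$ we have $V(\rho_\eps)\geq0$ for small
$\eps$. So it is enough to estimate the integral over $U$.

\textit{The orbits.} Since $\xi$ is tangent to $\partial\Omega$, its flow
$\Phi(\sigma,\cdot)$ on $\overline\Omega$ exists for all $\sigma\in\R$. The set $U$
is invariant, because $\xi=0$ outside of $U$. In $U$ the function $d$ increases along
orbits, at a rate bounded from below on each set $\{|d|\leq\delta'\}$,
$\delta'<\delta_0$. Hence every orbit in $U$ crosses $\Gamma_t$ exactly once, and
transversally. So $\Phi:\R\times\Gamma_t\to U$ is a diffeomorphism. By Liouville's
formula its Jacobian $J$ satisfies $\partial_\sigma J=(\diverg\xi)J$.

\textit{The potential on an orbit.} Fix $s\in\Gamma_t$, evaluate $d$ and $\rho_\eps$
at $\Phi(\sigma,s)$, and let $\tilde\rho:=\sigma/\eps+h_\eps(s)$. We claim that
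\begin{equation}\label{eq_pot}
|V(\rho_\eps)-V(\tilde\rho)|\leq C\eps^2\qquad\text{for all }\sigma\in\R,\ s\in\Gamma_t.
\end{equation}
Let $\sigma\geq0$; the other case is symmetric. From $0<\partial_\xi d\leq1$ we get
$0\leq d\leq\sigma$, so both $\rho_\eps$ and $\tilde\rho$ are at least $d/\eps-1$. If
$d\geq\delta_0/2$, both matrices in \eqref{eq_pot} are within $C\eps^2$ of
$D^2W(u_+)$. If $d\leq\delta_0/2$, then $\sigma\leq Cd$. By \eqref{eq_xi} and
\eqref{eq_structure} we have
$|\partial_\xi\rho_\eps-\eps^{-1}|\leq C(d^2/\eps+\eps)$. Integration along the orbit
gives
\[
|\rho_\eps-\tilde\rho|\leq Cd\,(d^2/\eps+\eps)\leq C\eps^2(1+d/\eps)^3 .
\]
Since $|V'|\leq C(1+d/\eps)^{-3}$ on $[d/\eps-1,\infty)$, this proves \eqref{eq_pot}.

\textit{Integration over the orbits.} Let $\varphi:=J^{1/2}\,\psi\circ\Phi$. Then
$\int_{\Gamma_t}\int_\R|\varphi|^2=\int_U|\psi|^2$, and
\begin{align*}
\int_{\Gamma_t}\int_\R|\partial_\sigma\varphi|^2
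&=\int_\Omega\big|\partial_\xi\psi+\tfrac12(\diverg\xi)\psi\big|^2\\
&=\int_\Omega|\partial_\xi\psi|^2+\tfrac12(\diverg\xi)\,\partial_\xi|\psi|^2
+\tfrac14(\diverg\xi)^2|\psi|^2
\leq\|\partial_\xi\psi\|^2+C\|\psi\|^2 .
\end{align*}
Here we integrated the middle term by parts. No boundary term appears, as $\xi$ is
tangent to $\partial\Omega$. In particular $\varphi(\cdot,s)\in H^1(\R)^m$ for a.e.\
$s$. For these $s$, the substitution $\rho=\tilde\rho$ and $L\geq0$ give
\[
\int_\R|\partial_\sigma\varphi|^2
+\eps^{-2}V(\tilde\rho)\varphi\cdot\varphi\,d\sigma\geq0 .
\]
Integrating over $s\in\Gamma_t$ and using \eqref{eq_pot} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_SE}]
By \eqref{eq_structure},
\[
\eps^{-2}|D^2W(u^A_\eps)-V(\rho_\eps)|\leq C+C\eps^{-1}(1+b/\eps)^{-2}.
\]
Hence Lemma \ref{lem_orbit}, Lemma \ref{lem_ineq},~2.\ and Young's inequality give
\[
B(\psi)\geq\|\nabla\psi\|^2-\|\partial_\xi\psi\|^2-C\|\psi\|^2
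-C\|\psi\|\,\|\psi\|_\tau\geq\tfrac12\|\psi\|_\tau^2-C\|\psi\|^2 .
\]
In particular $B(\psi)+C\|\psi\|^2\geq0$. As $D^2W(u^A_\eps)$ is bounded and
$\eps\leq1$, we also get
$\eps^2\|\nabla\psi\|^2\leq\eps^2B(\psi)+C\|\psi\|^2\leq B(\psi)+C\|\psi\|^2$.
Together, $\|\psi\|_\eps^2\leq3B(\psi)+C\|\psi\|^2$.
\end{proof}

\section{Difference Estimate and Proof of the Convergence Theorem}\label{sec_DC}

Let $u^A_\eps$ be as in Theorem \ref{th_approx}. By \eqref{eq_structure} it is
uniformly bounded and tends to $u_\pm$ uniformly on compact subsets of $Q^\pm$. Let
$\eps\leq\eps_0$, let $u_\eps\in C^2(Q)^m$ solve (AC) with $|u_{0,\eps}|\leq K$, and
set $z:=u_\eps-u^A_\eps$. From now on constants may depend on $K$, but not otherwise
on $u_\eps$.

\subsection{Difference Estimate}

\begin{Lemma}\label{lem_DE}
There is $A_0>0$ such that the following holds for $A=A_0$ and, if $N\leq3$, for
every $A>0$. There is $\Lambda=\Lambda(A)>0$ such that, if $T\in(0,T_0]$ and
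\begin{equation}\label{eq_small}
D:=e^{\Lambda T}\big(\|z(0)\|^2+\eps^{2M+2}\big)<A^2\eps^{2k+1},
\end{equation}
then $\|z(t)\|^2+\frac13\int_0^t\|z\|_\eps^2\leq D$ for all $t\in[0,T]$.
\end{Lemma}

\begin{proof}
Let $\eta:=(|u_\eps|^2-\max\{K,R_0\}^2)_+$. Testing \eqref{AC1} with $\eta u_\eps$
gives
\[
\frac14\frac{d}{dt}\|\eta\|^2
=-\int_\Omega\eta|\nabla u_\eps|^2+\tfrac12|\nabla\eta|^2
+\eps^{-2}\eta\,u_\eps\cdot\nabla W(u_\eps)\,dx\leq0 .
\]
Hence $\eta=0$, and $z$ is bounded uniformly in $\eps$. By Taylor's formula and
$p\leq3$,
\[
\big|\big(\nabla W(u_\eps)-\nabla W(u^A_\eps)-D^2W(u^A_\eps)z\big)\cdot z\big|
\leq C|z|^3\leq C|z|^p .
\]
We test the difference of the equations for $u_\eps$ and $u^A_\eps$ with $z$. Both
functions satisfy \eqref{AC2}, so Theorems \ref{th_approx} and \ref{th_SE} yield
\[
\frac12\frac{d}{dt}\|z\|^2+\frac13\|z\|_\eps^2
\leq C\|z\|^2+C\eps^{M+1}\|z\|+\frac C{\eps^2}\int_\Omega|z|^p\,dx .
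\]
As long as $\|z\|\leq A\eps^{k+1/2}$, Lemma \ref{lem_ineq},~3.\ bounds the last term
by
\[
C\big(\eps^{-k-1/2}\|z\|\big)^{2/k}\|z\|^{2-q}\|z\|_\eps^q
\leq CA^{2/k}\|z\|^{2-q}\|z\|_\eps^q .
\]
If $A=A_0$ is small, this is at most $\frac16\|z\|_\eps^2$, since
$\|z\|\leq\|z\|_\eps$ and $q\leq2$. If $N\leq3$, then $q<2$, and for any $A$ Young's
inequality bounds it by $\frac16\|z\|_\eps^2+C_A\|z\|^2$. In both cases
\[
\frac{d}{dt}\|z\|^2+\frac13\|z\|_\eps^2\leq\Lambda\big(\|z\|^2+\eps^{2M+2}\big).
\]
Gronwall's inequality gives the assertion on the maximal interval
$[0,t_*]\subseteq[0,T]$ on which $\|z\|\leq A\eps^{k+1/2}$. By \eqref{eq_small} this
last inequality is strict at $0$ and at $t_*$. So $t_*=T$ by continuity.
\end{proof}

\subsection{Proof of Theorem \ref{th_main}}

Outside of $\Gamma(\delta)$ we have $|d|\geq c$. In $\Gamma(\delta)$ the $i$-th
component of $\nabla_\tau$ is $\partial_Z$ with $Z=e_i-(\partial_ir)\nu$, and the
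smooth function $Z\cdot\nabla d$ vanishes on $\Gamma$. So Lemma \ref{lem_ineq},~1.\
controls $\nabla z$ outside of $\Gamma(\delta)$ and $\nabla_\tau z$ inside. Moreover
$|\partial_nz|\leq C|\nabla z|$. Therefore, by Lemma \ref{lem_DE}, condition
\eqref{eq_small} implies
\[
E(T)^2\leq C\Big(\sup_{t\in[0,T]}\|z(t)\|^2+\int_0^T\|z\|_\eps^2\,dt\Big)
\leq C\big(\|z(0)\|^2+\eps^{2M+2}\big).
\]
This is the asserted estimate in each of the three cases. It remains to verify
\eqref{eq_small} for small $\eps$.

\textit{Ad 1.} Take $A=A_0$ and $T=T_0$. Then
$D\leq e^{\Lambda T_0}(R^2+1)\eps^{2M+1}$, which suffices because $M>k$.

\textit{Ad 2.} Take $A=A_0$, $T=T_0$ and $\tilde R^2=\frac12e^{-\Lambda T_0}A_0^2$.
Since $M\geq k$, we get $D\leq(\frac12A_0^2+e^{\Lambda T_0}\eps)\eps^{2k+1}$.

\textit{Ad 3.} Take $A=2R$ and $T=T_1$ with $e^{\Lambda T_1}\leq2$. Since $M=k$, we
get $D\leq2(R^2+\eps)\eps^{2k+1}$, which suffices for $\eps<R^2$.\hfill$\square$

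\end{document}
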